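# Quasi-finite complexes and nullification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that two connected countable CW complexes have the same extension type over separable metrizable spaces if and only if they have the same null spaces in the sense of Bousfield and Dror Farjoun. This gives a homotopy-theoretic characterization of all countable connected quasi-finite complexes. We use it to replace the two main theorems of Cencelj, Dydak, Smrekar, Vavpetič and Virk by necessary and sufficient conditions, under weaker hypotheses. With no assumption on homotopy groups, we prove that if $K$ is quasi-finite and $\tilde H_n(K;\mathbb Q)\ne0$, then every separable metrizable space with absolute extensor $K$ has dimension at most $n$. We also classify the nilpotent quasi-finite complexes that are not rationally acyclic.

## 1. Introduction

Throughout, $K$ is a connected countable CW complex. For a map $i\colon M\to N$, we write $X\tau i$ if $i\circ a$ extends over $X$ for every closed $A\subset X$ and every map $a\colon A\to M$. We write $X\tau K$ for $X\tau\,\mathrm{id}_K$. Complexes $K$ and $L$ are *equivalent*, written $K\sim L$, if $X\tau K\Leftrightarrow X\tau L$ for all separable metrizable $X$.

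The complex $K$ is *quasi-finite* if every finite subcomplex $M$ lies in a finite subcomplex $N$ such that $X\tau K$ implies $X\tau(M\hookrightarrow N)$ for all separable metrizable $X$. Karasev [Ka] introduced this notion to characterize the complexes for which $X\tau K$ passes to Stone–Čech compactifications.

We say that $K$ satisfies **(P)** if some connected cover $K\langle k\rangle$ is an infinite loop space. This is the condition "finitely many unstable Postnikov invariants" of [C1]. It holds if $K$ has finitely many nonzero homotopy groups, or finitely many nonzero Postnikov invariants.

### Previous results

Levin's examples [Le] imply that $K(A,n)$ is not quasi-finite when $A\neq0$ and $n\ge2$; see [KV]. The strongest general restrictions I know of are those of Cencelj, Dydak, Smrekar, Vavpetič and Virk [C1]. For a quasi-finite $K$ satisfying (P), they prove:

* if $\pi_1K$ is locally finite, then $K$ is acyclic;
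* if $\pi_1K$ is nilpotent and $K$ is not contractible, then $K$ is equivalent to $S^1$.

They ask for which groups $G$ the complex $K(G,1)$ is quasi-finite. Their theorems leave undecided the acyclic locally finite groups, and they give no algebraic criterion in the nilpotent case.

The sequel [C2] proves closure of quasi-finite complexes under wedges and joins, and shows that $\bigvee_pK(\mathbb Z_{(p)},1)$ is not quasi-finite. Karasev [Ka] showed that $S^3\vee\bigvee_{p\ne2}M(\mathbb Z/p,2)$ is quasi-finite but not equivalent to a finite complex.

### New results

**Theorem A.** *Let $G=\pi_1K$.*

1. *Suppose $G$ is locally finite and $K$ satisfies (P). Then $K$ is quasi-finite if and only if it is contractible.*
2. *Suppose $G$ has a nontrivial quotient whose finitely generated subgroups are residually torsion-free nilpotent. Then $K$ is quasi-finite if and only if $G$ maps onto $\mathbb Z$. Condition (P) is not assumed.*

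*In particular, suppose $K$ satisfies (P) and $G$ has a locally finite normal subgroup with locally nilpotent quotient. Then $K$ is quasi-finite if and only if it is contractible or has $S^1$ as a homotopy retract.*

Part 2 applies whenever $H_1(K;\mathbb Q)\neq0$. It also applies to every non-torsion locally nilpotent group and every nontrivial locally free group, including the perfect ones.

Theorem A rests on a criterion valid for every $K$. A space $T$ is *$K$-null* if the inclusion of constant maps $T\to\operatorname{Map}(K,T)$ is a weak equivalence. Call a map $i\colon M\to N$ of connected complexes *$K$-trivial* if $w\circ i$ is null-homotopic for every map $w$ from $N$ to a $K$-null space.

**Theorem B.**

1. *For a map $i\colon M\to N$ of connected countable complexes, the following are equivalent:*
   * *(a) $X\tau K$ implies $X\tau i$ for all separable metrizable $X$;*
   * *(b) $X\tau K$ implies $X\tau i$ for all Polish $X$;*
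   * *(c) $i$ is $K$-trivial.*

   *Hence connected countable complexes are equivalent if and only if they have the same null spaces.*
2. *$K$ is quasi-finite if and only if the mapping telescope of every sequence of maps between $K$-null complexes is $K$-null.*

Part 1 solves, for connected countable complexes and separable metrizable spaces, the problem of deciding when two complexes have the same extension type (compare [Dy1, Problem 7.1]).

The next theorem extends the second result of [C1] from $S^1$ to all spheres. It assumes nothing about the fundamental group or the Postnikov invariants.

**Theorem C.** *If $K$ is quasi-finite, then*
$$\sup\{\dim X: X\text{ separable metrizable},\ X\tau K\}=\inf\{n:\tilde H_n(K;\mathbb Q)\neq0\}.$$
*If this number $n$ is finite, then $K\sim K^{(n)}\vee S^n$. In particular, a complex with finite skeleta that is not rationally acyclic is quasi-finite if and only if it is equivalent to a finite complex.*

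**Theorem D.** *Let $K$ be a nilpotent space that is not rationally acyclic. Let $n$ and $n_p$ be the first degrees in which $\tilde H_*(K;\mathbb Q)$ and $\tilde H_*(K;\mathbb F_p)$ are nonzero. Then $K$ is quasi-finite if and only if $n_p\le n$ for all primes $p$ and*
$$K\sim S^n\vee\bigvee_{p:\ n_p<n}K(\mathbb Z/p,n_p).$$
*Every family $(n,(n_p)_p)$ with $1\le n_p\le n$ occurs, and different families give inequivalent complexes.*

### Sources of the method

Solving countably many extension problems along an inverse sequence is the method of Dranishnikov, Dydak–Walsh [DW], Levin [Le] and [C1]. Those constructions produce compacta and need a continuity property of the detecting invariant. Here we work with open subsets of Hilbert space and use a Baire-type argument, which applies to every $K$-null target. The reduction to countably many problems in a noncompact space follows an idea of Olszewski [Ol].

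Theorem C adapts the Hopkins–Smith proof of the thick subcategory theorem [HS]. Bousfield [Bo] used that theorem to classify nullity classes of finite suspensions.

## 2. Preliminaries

### Extension theory

CW complexes are absolute neighbourhood extensors for metrizable spaces. So the homotopy extension theorem holds for maps from metrizable spaces, and $X\tau i$ is invariant under homotopy equivalences of the arrow $i$. A map from a metrizable space to a CW complex sends a neighbourhood of each point into a finite subcomplex. See [Dy2] for these facts.

The property $X\tau K$ passes to closed subsets. It also implies $X\tau\Sigma K$. Indeed, given $A\to\Sigma K$, enlarge the preimages of the two cones to a closed cover $X_+\cup X_-$ with the same traces on $A$. Extend over $X_+\cap X_-$ into $K$, and then over $X_\pm$ into the cones.

### Nullification

Mapping spaces are taken between CW models. We say that $K$ *kills* a connected complex $Y$ if every $K$-null space is $Y$-null. The following facts are standard [Bo, DF].

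**(N1)** There is a natural map $N\to P_KN$ to a $K$-null space such that $\operatorname{Map}(P_KN,T)\to\operatorname{Map}(N,T)$ is a weak equivalence for every $K$-null $T$. Up to homotopy, $P_KN$ is obtained from $N$ by a transfinite sequence of attachments of cones on spaces $\Sigma^jK$, $j\geq0$.

Thus $i\colon M\to N$ is $K$-trivial exactly when $M\to P_KN$ is null-homotopic. Also, $\mathrm{id}_Y$ is $K$-trivial exactly when $K$ kills $Y$.

**(N2)** (Zabrodsky's lemma.) If $F\to E\to B$ is a fibration of connected spaces and $T$ is $F$-null, then $\operatorname{Map}_*(B,T)\to\operatorname{Map}_*(E,T)$ is a weak equivalence.

For fixed $T$, the class of connected $Y$ for which $T$ is $Y$-null is closed under retracts, wedges and telescopes. By (N2), if it contains $F$, then it contains $E$ if and only if it contains $B$.

**(N3)** $K$ kills its infinite symmetric product $\tilde{\mathbb Z}[K]$, which is the weak product of the spaces $K(H_j(K),j)$, $j\ge1$.

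Apply (N2) to $\tilde{\mathbb Z}[K]\xrightarrow{p}\tilde{\mathbb Z}[K]\to\tilde{\mathbb F}_p[K]$ and to path fibrations, and take retracts. This gives:

**(N4)** For $1\le j\le m$, $K$ kills $K(H_j(K),m)$. If $H_j(K;\mathbb F_p)\ne0$, it also kills $K(\mathbb Z/p,m)$.

Note also that $K(\Gamma,1)$ is $K$-null exactly when $\operatorname{Hom}(\pi_1K,\Gamma)$ is trivial.

A pointed map is freely null-homotopic if and only if it is pointed null-homotopic. We may therefore work with pointed maps in the next lemma.

**Lemma 2.1.**

1. *A composite with a $K$-trivial factor is $K$-trivial. So is a finite wedge of $K$-trivial maps.*
2. *If $f$ is $K$-trivial, so is $f\wedge\mathrm{id}_Y$.*
3. *Let $P\xrightarrow{\alpha}Q\xrightarrow{j}C$ be a cofibre sequence and let $\varphi\colon Q\to R$. If $j$ and $\varphi\alpha$ are $K$-trivial, so is $\varphi$.*
4. *Let $E$ be a spectrum with $\tilde E^j(K)=0$ for all $j\le n$. Then $K$-trivial maps induce zero on $\tilde E^n$.*

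*Proof.* Part 1 is immediate. Part 2 follows by adjunction, because $\operatorname{Map}_*(Y,T)$ is $K$-null when $T$ is.

For part 3, let $w\colon R\to T$ with $T$ $K$-null. Since $w\varphi\alpha$ is null, $w\varphi$ factors through $j$ up to homotopy. Hence $w\varphi$ is null.

In part 4, the hypothesis says that the $n$-th space of the $\Omega$-spectrum of $E$ is $K$-null. ∎

Part 3 is an unstable form of Krause's saturation condition for ideals [Kr].

## 3. Proof of Theorem B

The implication (a)⇒(b) is trivial.

### 3.1. Proof of (c)⇒(a)

Let $X\tau K$ and let $a\colon A\to M$ with $A\subset X$ closed. As in (N1), write $P_KN$ as a transfinite union of subcomplexes $N=N_0\subset N_1\subset\cdots$. The map $ia$ is null-homotopic in $P_KN$, so it extends to $X\to P_KN$. It therefore suffices to prove the following by induction on $\alpha$.

> If $X$ is separable metrizable, $X\tau K$ and $A\subset X$ is closed, then every map $g\colon(X,A)\to(N_\alpha,N_0)$ is homotopic rel $A$ to a map into $N_0$.

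*Successor step.* Here $N_{\alpha+1}=N_\alpha\cup CP$ with $P=\Sigma^jK$, and $X\tau P$. Let $X_1$ be the preimage of the closed half of the cone containing the vertex. Let $B\subset X_1$ be the preimage of the middle copy of $P$.

Extend $g|B$ to a map of $X_1$ into this copy of $P$. The half cone is contractible, so the new map is homotopic to $g|X_1$ rel $B$. Now slide down the mapping cylinder into $N_\alpha$ and apply the inductive hypothesis.

*Limit step.* Since $g$ locally lands in finite subcomplexes, there are closed sets $D_1\subset D_2\subset\cdots$ covering $X$, and ordinals $\alpha_1\le\alpha_2\le\cdots$ below $\alpha$, such that
$$D_j\subset\operatorname{int}D_{j+1},\qquad g(D_j)\subset N_{\alpha_j}.$$

Put $D_0=\emptyset$. Suppose $g$ has been deformed so that it maps $A\cup D_{j-1}$ into $N_0$ and still maps $D_l$ into $N_{\alpha_l}$ for all $l$. By the inductive hypothesis, deform $g|D_j$ within $N_{\alpha_j}$ into $N_0$, rel $D_j\cap(A\cup D_{j-1})$.

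Extend this homotopy over $D_{j+1}$, within $N_{\alpha_{j+1}}$, keeping it stationary on $A\cap D_{j+1}$ and on the boundary of $D_{j+1}$. Make it stationary outside $D_{j+1}$. All later homotopies are stationary on $D_j$, so the infinite concatenation is continuous. It ends in $N_0$. ∎

### 3.2. Construction of a Polish space

Let $\ell$ denote separable real Hilbert space. Every countable complex is homotopy equivalent to an open subset of $\ell$. Indeed, the product of a countable locally finite polyhedron with $\ell$ is an $\ell$-manifold [We], and such a manifold embeds in $\ell$ as an open set [He]. In §§3.2–3.4 we take $K$ to be open in $\ell$.

Fix a $K$-null space $T$. A map is a *$T$-equivalence* if it induces a weak equivalence on $\operatorname{Map}(-,T)$. Open subsets of countable products of Hilbert spaces have CW homotopy type. A union of two such sets is their homotopy pushout over the intersection, and an increasing countable union is equivalent to the telescope.

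**Lemma 3.1.** *Let $Y$ be open in a separable Hilbert space, let $B$ be closed in $Y$, and let $g\colon B\to K$. There are an open set $Y'\subset Y\times\ell$, with projection $\pi\colon Y'\to Y$, and a map $g'\colon Y'\to K$ such that:*

1. *$g'=g\pi$ on $\pi^{-1}B$;*
2. *$\pi^{-1}U\hookrightarrow U\times\ell$ is a $T$-equivalence for every open $U\subset Y$.*

*Proof.* Extend $g$ to $\bar g\colon Y\to\ell$. Choose a continuous $\delta\colon Y\to[0,1]$ with zero set $B$. Put
$$g'(y,h)=\bar g(y)+\delta(y)h,\qquad Y'=\{(y,h):g'(y,h)\in K\}.$$
Then part 1 holds, and $B\times\ell\subset Y'$.

So $U\times\ell$ is the union of the open sets $\pi^{-1}U$ and $(U\setminus B)\times\ell$. The self-homeomorphism $(y,h)\mapsto(y,g'(y,h))$ of the second set carries their intersection onto $(U\setminus B)\times K$. Since $T$ is $K$-null, the inclusion $(U\setminus B)\times K\subset(U\setminus B)\times\ell$ is a $T$-equivalence. The map in part 2 is a homotopy pushout of this one. ∎

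Let $\Pi_k=(\ell\times\mathbb R)\times\ell^k$ and $\Pi=(\ell\times\mathbb R)\times\ell^{\mathbb N}$. For $U\subset\Pi_k$, let $\widehat U$ be its preimage in $\Pi$. A *tower* is a sequence of open sets $Y_k\subset\Pi_k$ with $Y_{k+1}\subset Y_k\times\ell$, whose projections $\pi\colon Y_{k+1}\to Y_k$ satisfy part 2 of Lemma 3.1. Its *limit* $X=\bigcap_k\widehat Y_k$ is a $G_\delta$ subset of $\Pi$, and hence is Polish.

**Lemma 3.2.** *Every open $Y_0\subset\Pi_0$ starts a tower whose limit satisfies $X\tau K$.*

*Proof.* Choose a countable dense set $\Delta\subset\ell$. Choose a countable family $\Phi$ of continuous functions $\Pi\to[0,1]$, each depending on finitely many coordinates, with the following property: for every point $x$ and neighbourhood $U$ of $x$, some $\varphi\in\Phi$ equals $1$ near $x$ and vanishes off $U$.

A *word* is a finite sequence $s=((\varphi_1,v_1),\dots,(\varphi_r,v_r))$ in $\Phi\times\Delta$. For such a word put
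$$\psi_l=\varphi_l\prod_{j<l}(1-\varphi_j),\qquad F_s=\sum_{l\le r}\psi_lv_l,\qquad D_s=\bigcup_{l\le r}\varphi_l^{-1}(1),$$
$$B_s=\bigl\{x\in D_s:\operatorname{conv}\{v_l:\psi_l(x)>0\}\subset K\bigr\}.$$

On $D_s$ we have $\sum\psi_l=1$, so $F_s(B_s)\subset K$. The set $B_s$ is closed, because any $\psi_l$ that is positive at a point is positive nearby.

Let $s^-$ be $s$ with its last letter deleted. Since $\psi_r=0$ on $D_{s^-}$,
$$B_s\cap D_{s^-}=B_{s^-},\qquad F_s=F_{s^-}\ \text{ on }D_{s^-}.\tag{1}$$

Put $k(\emptyset)=0$. Assign distinct positive integers $k(s)$ to the countably many nonempty words, so that $k(s)>k(s^-)$ and the functions in $s$ factor through $\Pi_{k(s)-1}$.

We construct the tower together with maps $g_s\colon Y_{k(s)}\to K$. Regarded as maps on $\widehat Y_{k(s)}$, they will satisfy
$$g_s=F_s\ \text{ on }B_s,\qquad g_s=g_{s^-}\ \text{ on }D_{s^-}.\tag{2}$$

Let $g_\emptyset$ be constant. If $k$ is not of the form $k(s)$, put $Y_k=Y_{k-1}\times\ell$. If $k=k(s)$, then by (1) and induction the two prescriptions in (2) agree on their overlap. They therefore define a map from a closed subset of $Y_{k-1}$ to $K$. Lemma 3.1 supplies $Y_k$ and $g_s$.

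Now let $A\subset X$ be closed and let $f\colon A\to K$. For $a\in A$, let $O_a\subset K$ be the open ball about $f(a)$ of radius $\operatorname{dist}(f(a),\ell\setminus K)$. Each $x\in X$ has a neighbourhood $U$ in $\Pi$ and a point $v\in\Delta$ such that $v\in O_a$ for all $a\in A\cap U$. This follows from continuity if $x\in A$; otherwise take $U$ disjoint from $A$.

By the Lindelöf property there is an infinite sequence $(\varphi_l,v_l)$ in $\Phi\times\Delta$ such that:

* the interiors of the sets $\varphi_l^{-1}(1)$ cover $X$;
* $v_l\in O_a$ whenever $a\in A$ and $\varphi_l(a)>0$.

Let $s_r$ be its initial word of length $r$. By (2), the maps $g_{s_r}|X\cap D_{s_r}$ fit together to give a continuous map $g\colon X\to K$.

If $a\in A\cap D_{s_r}$, convexity of $O_a$ gives $a\in B_{s_r}$ and $g(a)=F_{s_r}(a)\in O_a$. Thus $g|A$ is linearly homotopic to $f$ in $K$, and so $f$ extends over $X$. ∎

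### 3.3. Neighbourhoods of the limit

**Lemma 3.3.** *Let $X$ be the limit of a tower, and let $W$ be open with $X\subset W\subset\widehat Y_0$. Let $V_k$ be the union of all open $U\subset Y_k$ with $\widehat U\subset W$. Then $\bigcup_k\widehat V_k\hookrightarrow\widehat Y_0$ is a $T$-equivalence.*

*Proof.* We have $\pi^{-1}V_k\subset V_{k+1}$ and $X\subset\bigcup_k\widehat V_k$. Put $W_k=\bigcup_{l\ge k}\widehat V_l$, which is a subset of $\widehat Y_k$.

Call an open set $U\subset Y_k$ *good* if $\widehat O\cap W_k\hookrightarrow\widehat O$ is a $T$-equivalence for every open $O\subset U$. We must show that $Y_0$ is good.

(i) *Open subsets of $V_k$ are good.* For them the inclusions in question are identities.

(ii) *A union of good subsets of $Y_k$ is good.* For two sets, compare homotopy pushouts. For increasing sequences, compare telescopes. The general case follows by the Lindelöf property.

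(iii) *If $U\subset Y_k$ is open and $\pi^{-1}U\subset Y_{k+1}$ is good, then $U$ is good.* Let $O\subset U$ be open. Both inclusions
$$\widehat O\cap W_{k+1}\ \subset\ \widehat{\pi^{-1}O}\ \subset\ \widehat O$$
are $T$-equivalences: the first by goodness, and the second by the definition of a tower.

Next, $\widehat O\cap W_k$ is the union of $\widehat O\cap W_{k+1}$ and $\widehat{O\cap V_k}$. Their intersection is $\widehat{\pi^{-1}(O\cap V_k)}$, whose inclusion into $\widehat{O\cap V_k}$ is a $T$-equivalence. Hence $\widehat O\cap W_{k+1}\subset\widehat O\cap W_k$ is a $T$-equivalence. Two-out-of-three proves (iii).

Suppose $U_0=Y_0$ is not good. By (iii) and (ii), we can successively choose open balls $U_{k+1}\subset\Pi_{k+1}$ that are not good and satisfy
$$\operatorname{diam}U_{k+1}<2^{-k},\qquad\overline{U_{k+1}}\subset\pi^{-1}U_k.$$

For fixed $k$, the closures of the projections of the $U_l$ ($l>k$) to $\Pi_k$ decrease, and their diameters tend to zero. By completeness they shrink to a point $x_k$. These points are compatible under projection, and $x_{k+1}\in\overline{U_{k+1}}\subset Y_{k+1}$. So they define a point of $X$.

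Therefore $x_k\in V_k$ for some $k$. For large $l$, the projection of $U_l$ lies in $V_k$, so $U_l\subset V_l$. This contradicts (i). ∎

### 3.4. Proof of (b)⇒(c)

Take $M$ to be open in $\ell$ and $N$ to be a locally finite simplicial complex. Let $w\colon N\to T$ with $T$ $K$-null. Put
$$Y_0=(M\times\mathbb R)\cup(\ell\times(0,\infty)),\qquad O=M\times(-\infty,0).$$
The set $Y_0$ deformation retracts onto $\ell\times[1,\infty)$, so it is contractible. Let $X$ be given by Lemma 3.2. Write $(q,t)\colon\Pi\to\ell\times\mathbb R$ for the projection.

The map $q$ sends the closed subset $X\cap\{t\le0\}$ of $X$ into $M$. By (b), $iq$ extends from this subset over $X$. Together with $iq$ on $\widehat O$, this defines a map
$$f\colon S=X\cup\widehat O\to N.$$
It is continuous, because it is continuous on each of the closed subsets $S\cap\{t\le0\}$ and $S\cap\{t\ge0\}\subset X$.

We next extend $f$, up to homotopy, over a neighbourhood of $S$. For each vertex $v$ of $N$, let $G_v$ be the preimage of its open star, and put
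$$G'_v=\{z\in\widehat Y_0:d(z,G_v)<d(z,S\setminus G_v)\},$$
where $d$ is a metric on $\Pi$. Then $G'_v\cap S=G_v$, and finitely many $G'_v$ meet only if the corresponding $G_v$ do.

A partition of unity on $W=\bigcup_vG'_v$ subordinate to this cover thus defines $F\colon W\to N$. For $x\in S$, the point $F(x)$ lies in the carrier of $f(x)$. Hence $F|S\simeq f$.

Apply Lemma 3.3 to $W$. Since $\widehat Y_0$ is contractible, $wF$ is null-homotopic on $\bigcup_k\widehat V_k$. This set contains $\widehat O$, so $wiq|\widehat O$ is null-homotopic. But $q\colon\widehat O\to M$ is a homotopy equivalence, so $wi$ is null-homotopic.

This proves (c). The last sentence of Theorem B(1) is the case of identity maps. ∎

### 3.5. Proof of Theorem B(2)

Call an inclusion $M\subset N$ of finite connected subcomplexes of $K$ *admissible* if it is $K$-trivial. By part 1:

> **(Q)** $K$ is quasi-finite if and only if every finite connected subcomplex $M$ has an admissible inclusion $M\subset N$.

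Suppose $K$ is quasi-finite. Exhaust it by admissible inclusions $K_1\subset K_2\subset\cdots$. Let $T$ be a telescope of $K$-null complexes, with any base point.

A map $\Sigma^qK_{j+1}\to T$ lands in a finite part of the telescope, which is $K$-null. By Lemma 2.1(2), it is null-homotopic on $\Sigma^qK_j$. So for each $q\ge0$, all bonding maps of the tower $\{[\Sigma^qK_j,T]_*\}_j$ are trivial. The Milnor exact sequence [BK, IX.3] gives $[\Sigma^qK,T]_*=*$ for all $q\geq0$. Thus $T$ is $K$-null.

Conversely, assume the telescope condition. Exhaust $K$ by finite connected subcomplexes $M=K_1\subset K_2\subset\cdots$. The space $\operatorname{Tel}P_KK_j$ is $K$-null, so the natural map
$$K\simeq\operatorname{Tel}K_j\to\operatorname{Tel}P_KK_j$$
is null-homotopic. By compactness, $M\to P_KK_j$ is null-homotopic for some $j$. So $M\subset K_j$ is admissible. ∎

In particular, quasi-finiteness is invariant under $\sim$. Also, countable wedges of finite connected complexes are quasi-finite, since mapping out of a finite complex commutes with telescopes.

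## 4. Proof of Theorem A

### Part 2

If $G$ maps onto $\mathbb Z$, then $S^1$ is a homotopy retract of $K$. The $K$-null spaces are then exactly those with weakly contractible components. So $K\sim S^1$, and $K$ is quasi-finite.

Conversely, let $K$ be quasi-finite and let $Q$ be the given quotient of $G$. Choose an admissible $M\subset N$ such that some loop in $M$ has nontrivial image in $Q$. The image of $\pi_1N$ in $Q$ is finitely generated. It therefore has a finitely generated torsion-free nilpotent quotient $\Lambda$ in which this loop survives.

The resulting map $N\to K(\Lambda,1)$ is essential on $M$. So $K(\Lambda,1)$ is not $K$-null, and there is a nontrivial homomorphism $G\to\Lambda$. Its image is a nontrivial finitely generated torsion-free nilpotent group, and hence maps onto $\mathbb Z$. ∎

### Part 1

A contractible complex is quasi-finite. For the converse we use two consequences of Miller's theorem [Mi]. Let $L$ be a simply connected finite complex. Its profinite completion, and hence the retract $L^\wedge_p$, is $Y$-null in each of the following cases:

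* $Y$ is the classifying space of a finite group [FM, Theorem 3.1];
* $Y$ is a connected infinite loop space with torsion fundamental group [Mc].

Let $K$ be quasi-finite and satisfy (P), with $G$ locally finite. The universal cover $\tilde K$ is built by finitely many fibrations from a simply connected infinite loop space and spaces $K(A,j)$ with $j\ge2$. The space $BG$ is a telescope of classifying spaces of finite groups. By (N2),
$$L^\wedge_p\text{ is }\tilde K\text{-null, }BG\text{-null and }K\text{-null.}\tag{3}$$

*Step 1: $K$ is acyclic.* This is the conclusion of [C1]; we include a short proof. Let $M\subset N$ be admissible. By (3) and Lemma 2.1(2), the map $\Sigma M\to(\Sigma N)^\wedge_p$ is null-homotopic. So $M\subset N$ induces zero on $\tilde H^*(-;\mathbb Z/p^l)$ for all $p$ and $l$.

Thus every homomorphism from $\tilde H_j(N)$ to a finite cyclic group vanishes on the image of $\tilde H_j(M)$. As $\tilde H_j(N)$ is finitely generated, this image is zero. By (Q), $K$ is acyclic.

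*Step 2: every homomorphism $\theta$ from $G$ to a finite group $F$ is trivial.* Suppose not. Then $\theta$ is nontrivial on a cyclic $p$-subgroup $C\subset G$, for some prime $p$.

Embed $F$ in some $SU(d)$, and let $E$ be the homotopy fibre of $BF\to BSU(d)^\wedge_p$. Then $\pi_1E=F$, and the universal cover of $E$ is $SU(d)^\wedge_p$. Since $\tilde K$ is simply connected, (3) shows that $E$ is $\tilde K$-null.

By Step 1, every map from $K$ to a simply connected complex is null-homotopic. So the map $K\to BF$ inducing $\theta$ lifts to $E$. By (N2), the lift factors up to homotopy through $BG$. Hence the composite
$$BC\to BG\xrightarrow{B\theta}BF\to BSU(d)^\wedge_p$$
is null-homotopic.

The homotopy fibre of $BSU(d)\to BSU(d)^\wedge_p$ is simply connected, with uniquely $p$-divisible homotopy groups. So $BC\to BSU(d)$ is itself null-homotopic. Thus a nontrivial representation of $C$ defines a trivial vector bundle over $BC$. This contradicts Atiyah's theorem that $R(C)\to KU^0(BC)$ is injective for a finite $p$-group $C$ [At].

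*Step 3: $G$ is trivial.* Otherwise choose an admissible $M\subset N$ with $\pi_1M\to G$ nontrivial. The image $F$ of $\pi_1N$ in $G$ is finite, and $N\to BF$ is essential on $M$. But $BF$ is $K$-null by Step 2, a contradiction.

So $K$ is simply connected and acyclic, and hence contractible. ∎

### The final assertion

The torsion elements of a locally nilpotent group form a locally finite normal subgroup with torsion-free quotient. Local finiteness is closed under extensions. So a group $G$ as in the final assertion is either locally finite or has a nontrivial torsion-free locally nilpotent quotient. Parts 1 and 2 cover these two cases. ∎

## 5. Proof of Theorem C

Throughout this section $K$ is quasi-finite.

**Lemma 5.1.** *If $\tilde H_j(K;\mathbb F_p)=0$ for all $j\le c$, then $\tilde H_j(K;\mathbb Z_{(p)})=0$ for all $j\le c$.*

*Proof.* By induction on $l$, $\tilde H^j(K;\mathbb Z/p^l)=0$ for all $j\le c$. Let $M\subset N$ be admissible and let $j\le c$. By Lemma 2.1(4), every homomorphism $\tilde H_j(N)\to\mathbb Z/p^l$ vanishes on the image of $\tilde H_j(M)$. That image is therefore finite of order prime to $p$. Now apply (Q). ∎

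Suppose that $K$ is not rationally acyclic, and let $n$ be least with $\tilde H_n(K;\mathbb Q)\ne0$. Let $n_p$ be the first degree with $\tilde H_{n_p}(K;\mathbb F_p)\neq0$. Lemma 5.1 gives
$$n_p\le n\quad\text{for every prime }p.\tag{4}$$

Choose an admissible inclusion $i_0\colon M_0\subset N_0$ that is nonzero on $H_n(-;\mathbb Q)$. For finite complexes, rational stable homotopy and cohomotopy agree with rational homology and cohomology. So there are stable maps whose composite
$$S^n\to M_0\xrightarrow{i_0}N_0\to S^n\quad\text{has degree }d\ne0.\tag{5}$$

Write $\mathbb K(p,m)$, $0\le m\le\infty$, for the Morava K-theories, with $\mathbb K(p,0)=H\mathbb Q$ and $\mathbb K(p,\infty)=H\mathbb F_p$. Their coefficient rings are graded fields, and they have Künneth and duality isomorphisms. All homology below is reduced.

**Lemma 5.2.** *Some $K$-trivial map $f$ of finite complexes is nonzero on every $\mathbb K(p,m)_*$.*

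*Proof.* By (5), $i_0$ is nonzero on $\mathbb K(p,m)_*$ if $m=0$ or $p\nmid d$. Now fix a prime $p$ dividing $d$.

By (4) and (Q), some admissible inclusion is nonzero on mod $p$ homology. It is also nonzero on $\mathbb K(p,m)_*$ for all large $m$. Indeed, once $2(p^m-1)$ exceeds the dimensions of both complexes, the Atiyah–Hirzebruch spectral sequence naturally identifies $\mathbb K(p,m)_*$ with $\tilde H_*(-;\mathbb F_p)[v_m^{\pm1}]$.

Only finitely many pairs $(p,m)$ remain, all with $1\le m<\infty$. We claim that $\mathbb K(p,m)_*K\ne0$ for each of them.

Let $E$ be integral Morava K-theory, so that $\pi_*E=\mathbb Z_{(p)}[v_m^{\pm1}]$ and $E/p\simeq\mathbb K(p,m)$. It is obtained from $BP$ by killing the $v_j$ with $j\ge1$, $j\neq m$, and inverting $v_m$. Suppose $\mathbb K(p,m)_*K=0$. Then $\mathbb K(p,m)^*K=0$, and by induction $(E/p^l)^*K=0$ for all $l$. Lemma 2.1(4) and (5) show that $d$ annihilates $\pi_0(E/p^l)=\mathbb Z/p^l$ for every $l$. This is impossible, which proves the claim.

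Homology commutes with direct limits, so each remaining theory is nonzero on some admissible inclusion. Let $f$ be the wedge of the finitely many inclusions chosen. ∎

**Lemma 5.3.** *$K$ kills some sphere.*

*Proof.* We work in the Spanier–Whitehead category of finite spectra, with unit $\mathbb S$. Let $\mathcal I$ be the class of morphisms some suspension of which is isomorphic, as an arrow, to the stabilization of a $K$-trivial map of finite complexes.

Morphisms, equalities of morphisms and exact triangles in this category are realized by spaces after finitely many suspensions. So parts 1–3 of Lemma 2.1 hold for $\mathcal I$. Zero maps belong to $\mathcal I$.

Let $f\colon M\to N$ be as in Lemma 5.2, and let $DM$ be the dual of $M$. The adjoint
$$u\colon\mathbb S\to DM\wedge M\xrightarrow{1\wedge f}DM\wedge N$$
belongs to $\mathcal I$. Complete it to an exact triangle $F\xrightarrow{\varphi}\mathbb S\xrightarrow{u}DM\wedge N$.

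In each Morava K-theory, $u_*(1)$ corresponds to $f_*\ne0$ under the Künneth and duality isomorphisms. So $u_*$ is injective, and $\varphi_*=0$.

The nilpotence theorem [HS, Theorem 3] says that a map from a finite spectrum to a $p$-local spectrum is smash nilpotent if it vanishes on $\mathbb K(p,m)_*$ for all $0\le m\le\infty$. So, at each prime, some smash power of $\varphi$ vanishes after localization. Using one prime, some smash power has finite order. Using the finitely many primes dividing that order, we get $\varphi^{\wedge r}=0$ for some $r$. In particular $\varphi^{\wedge r}\in\mathcal I$.

Suppose $\varphi^{\wedge s}\in\mathcal I$ with $s\ge1$. Put $Y=F^{\wedge(s-1)}$ and consider the triangle
$$F\wedge Y\xrightarrow{\varphi\wedge1}Y\xrightarrow{u\wedge1}DM\wedge N\wedge Y.$$
Both $u\wedge1$ and $\varphi^{\wedge(s-1)}\circ(\varphi\wedge1)=\varphi^{\wedge s}$ belong to $\mathcal I$. Lemma 2.1(3) gives $\varphi^{\wedge(s-1)}\in\mathcal I$.

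By descending induction, $\mathrm{id}_{\mathbb S}\in\mathcal I$. So the identity of some sphere is $K$-trivial. ∎

**Lemma 5.4.** *$K$ kills $S^n$.*

*Proof.* For $n=1$ this follows from Theorem A(2). Let $n\ge2$, and let $T$ be connected and $K$-null. We must show that $\pi_jT=0$ for all $j\ge n$.

By Lemma 5.3, only finitely many homotopy groups of $T$ are nonzero. Suppose the top one is $A=\pi_mT\neq0$, with $m\ge n$. Let $T'$ be the $(m-1)$-st Postnikov section of $T$.

For any $(m-2)$-connected $Y$ killed by $K$, both ends of the exact sequence
$$[Y,\Omega T']_*\to H^m(Y;A)\to[Y,T]_*$$
are trivial. So $H^m(Y;A)=0$. By (N4) and (4), we may take the following spaces $Y$.

* $Y=K(\mathbb Z/p,m)$ for any $p$. This shows that $A$ is torsion-free.
* $Y=K(H_j(K),m)$ for $1\le j\le m$. This gives $\operatorname{Hom}(H_j(K),A)=0$.
* $Y=K(H_j(K),m-1)$ for $1\le j<m$. This gives $\operatorname{Ext}(H_j(K),A)=0$.

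Thus $\tilde H^j(K;A)=0$ for all $j\le m$. By Lemma 2.1(4), $i_0$ induces zero on $H^n(-;A)$. By (5), $dA=0$. Since $A$ is torsion-free, $A=0$, a contradiction. ∎

*Proof of Theorem C.* If $n$ is finite, Lemma 5.4 and Theorem B show that $X\tau K$ implies $X\tau S^n$, that is, $\dim X\le n$.

For the lower bound, first note that $[0,1]\tau K$. Next, suppose $c\ge1$ and $\tilde H_j(K;\mathbb Q)=0$ for all $j\le c$. By Lemma 2.1(4), $K$ does not kill $S^c$. Theorem B then gives a Polish $X$ with $X\tau K$ and $\dim X>c$. This proves the formula, including the case where both sides are infinite.

Finally, if $T$ is $S^n$-null, attaching cells of dimension greater than $n$ does not change $\operatorname{Map}_*(-,T)$ up to weak equivalence. Hence, for every connected countable $Y$,
$$Y\vee S^n\sim Y^{(n)}\vee S^n.\tag{6}$$
By Lemma 5.4, $K\sim K\vee S^n\sim K^{(n)}\vee S^n$. The last assertion follows because quasi-finiteness is invariant under $\sim$. ∎

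## 6. Proof of Theorem D

Given integers $1\le n_p\le n$, put
$$W=S^n\vee\bigvee_{n_p<n}K(\mathbb Z/p,n_p).$$
Choose the Eilenberg–MacLane spaces to have finite skeleta. By (6), $W$ is equivalent to a wedge of finite complexes, so it is quasi-finite. This proves the "if" direction.

The weak product of the same spaces is nilpotent and has invariants $(n,(n_p))$. By (N2) it has the same null spaces as $W$. So every family occurs.

The number $n$ is the least $j$ for which $K(\mathbb Q,j)$ is not $W$-null. Likewise, $n_p$ is the least $j$ for which $K(\mathbb Z/p,j)$ is not $W$-null. By Theorem B, different families give inequivalent complexes.

Now let $K$ be nilpotent and quasi-finite, with invariants $(n,(n_p))$. By (4), $n_p\le n$. By Lemma 5.4 and (N4), $K$ kills $W$. It remains to show that $W$ kills $K$.

Let $K'$ be the $(n-1)$-st Postnikov section of $K$. It is obtained from $K$ by attaching cells of dimension greater than $n$. Since $W$-null spaces are $S^n$-null, it suffices to show that $W$ kills $K'$.

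Since $K$ is nilpotent, its rationalization is $(n-1)$-connected. By Lemma 5.1, its $p$-localization is $(n_p-1)$-connected. (See [BK, Chapter V] for localization of nilpotent spaces.) So for $j<n$ the group $\pi_jK$ is torsion, and it has $p$-torsion only if $n_p\le j$.

Use the Postnikov tower and a central series of $\pi_1K$. They show that $K'$ is built by finitely many fibrations from spaces $K(A,j)$ with $j<n$, where $A$ is a countable abelian torsion group having $p$-torsion only if $n_p\le j$.

Such an $A$ is an increasing union of finite groups whose composition factors $\mathbb Z/p$ satisfy $n_p\le j<n$. For these primes, $W$ kills $K(\mathbb Z/p,j)$. By (N2) and closure under telescopes, $W$ kills each $K(A,j)$, and hence $K'$. Theorem B gives $K\sim W$. ∎

If $K$ is simply connected, then all $n_p\geq2$. Applying Theorem D also to $S^n\vee\bigvee_{n_p<n}M(\mathbb Z/p,n_p)$ shows that $K$ is equivalent to this wedge. Thus every simply connected quasi-finite complex that is not rationally acyclic is equivalent to one of the same form as Karasev's example.

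## 7. The hypotheses cannot be dropped

Condition (P) is needed in Theorem A(1), as $\mathbb{RP}^2$ shows.

The final assertion of Theorem A fails for virtually abelian groups. The Hantzsche–Wendt flat $3$-manifold is a finite aspherical complex with finite first homology. It is quasi-finite and not contractible. It is not equivalent to $S^1$, because $S^1$ is null for it.

To see that nilpotence is needed in Theorem D, we first identify the groups that can occur as fundamental groups.

**Corollary 7.1.** *A countable group $G$ is the fundamental group of a countable quasi-finite complex if and only if the class of groups $\Gamma$ with $\operatorname{Hom}(G,\Gamma)$ trivial is closed under sequential direct limits. In that case $K(G,1)\vee S^2$ is quasi-finite.*

*Proof.* For necessity, apply Theorem B(2) to telescopes of spaces $K(\Gamma,1)$. For sufficiency, note that a space is null for $K(G,1)\vee S^2$ exactly when each component is a $K(\Gamma,1)$ with $\Gamma$ in this class. Apply Theorem B(2) again. ∎

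**Example 7.2.** Let $F$ be Thompson's group and $F'$ its commutator subgroup. The group $F$ is finitely presented, embeds in the nonabelian simple group $F'$, and has only abelian proper quotients [CFP].

So $\operatorname{Hom}(F',\Gamma)$ is trivial if and only if every homomorphism $F\to\Gamma$ has abelian image. As $F$ is finitely presented, this property passes to direct limits. Hence $K=K(F',1)\vee S^2$ is quasi-finite, and it is not rationally acyclic.

Suppose $K$ were equivalent to a wedge of finite connected complexes $L_s$. Since $K(F',1)$ is not $K$-null, some $\pi_1L_s$ would map nontrivially to $F'$. Every nontrivial finitely generated subgroup of $F$ maps onto $\mathbb Z$: take the logarithm of the right-hand slope at the infimum of its support. So $S^1$ would not be $L_s$-null. But $S^1$ is $K$-null because $F'$ is perfect, a contradiction.

Thus $K$ is not equivalent to any wedge of finite connected complexes. In particular, it is not equivalent to any of the complexes in Theorem D.

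Theorem B characterizes quasi-finiteness of $K(G,1)$ homotopically for every countable $G$. I do not obtain a purely algebraic criterion for all groups, or a classification of the rationally acyclic quasi-finite complexes.

## References

[At] M. F. Atiyah, *Characters and cohomology of finite groups*, Publ. Math. IHÉS 9 (1961).

[Bo] A. K. Bousfield, *Localization and periodicity in unstable homotopy theory*, J. Amer. Math. Soc. 7 (1994), 831–873.

[BK] A. K. Bousfield and D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304, Springer, 1972.

[CFP] J. W. Cannon, W. J. Floyd and W. R. Parry, *Introductory notes on Richard Thompson's groups*, Enseign. Math. 42 (1996).

[C1] M. Cencelj, J. Dydak, J. Smrekar, A. Vavpetič and Ž. Virk, *Algebraic properties of quasi-finite complexes*, Fund. Math. 197 (2007), 67–80; arXiv:math/0509582.

[C2] M. Cencelj, J. Dydak, J. Smrekar, A. Vavpetič and Ž. Virk, *Compact maps and quasi-finite complexes*, arXiv:math/0608748.

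[DF] E. Dror Farjoun, *Cellular spaces, null spaces and homotopy localization*, Lecture Notes in Math. 1622, Springer, 1996.

[Dy1] J. Dydak, *Extension theory of infinite symmetric products*, arXiv:math/0404332.

[Dy2] J. Dydak, *Extension dimension for paracompact spaces*, Topology Appl. 140 (2004), 227–243.

[DW] J. Dydak and J. J. Walsh, *Infinite dimensional compacta having cohomological dimension two: an application of the Sullivan conjecture*, Topology 32 (1993).

[FM] E. M. Friedlander and G. Mislin, *Locally finite approximation of Lie groups. I*, Invent. Math. 83 (1986), 425–436.

[He] D. W. Henderson, *Infinite-dimensional manifolds are open subsets of Hilbert space*, Topology 9 (1970).

[HS] M. J. Hopkins and J. H. Smith, *Nilpotence and stable homotopy theory II*, Ann. of Math. 148 (1998), 1–49.

[Ka] A. V. Karasev, *On two problems in extension theory*, arXiv:math/0312269.

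[KV] A. Karasev and V. Valov, *Extension dimension and quasi-finite CW-complexes*, arXiv:math/0405199.

[Kr] H. Krause, *Cohomological quotients and smashing localizations*, Amer. J. Math. 127 (2005).

[Le] M. Levin, *Some examples in cohomological dimension theory*, Pacific J. Math. 202 (2002), 371–378.

[Mc] C. A. McGibbon, *A note on Miller's theorem about maps out of classifying spaces*, Proc. Amer. Math. Soc. 124 (1996), 3241–3245.

[Mi] H. Miller, *The Sullivan conjecture on maps from classifying spaces*, Ann. of Math. 120 (1984), 39–87.

[Ol] W. Olszewski, *Completion theorem for cohomological dimensions*, Proc. Amer. Math. Soc. 123 (1995).

[We] J. E. West, *Products of complexes and Fréchet spaces which are manifolds*, Trans. Amer. Math. Soc. 166 (1972).
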